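\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
	\newtheorem{theorem}{Theorem}[section]
	\newtheorem*{theorem*}{Theorem}
	\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
	\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title[$\SL(n)$-Contravariant $L_p$-Minkowski Valuations via Volume]{$\SL(n)$-Contravariant $L_p$-Minkowski Valuations\\ and the Uniqueness of Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

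\begin{abstract}
	Parapatits' classification of $\SL(n)$-contravariant $L_p$-Minkowski valuations on polytopes is given a short and elementary proof.
	Since shears act as translations on hyperplanes missing the origin, the problem reduces to the uniqueness of volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP^n$ be the set of convex polytopes in $\R^n$ and $\cP^n_o$ the set of those which contain the origin $o$.
A valuation on either set is a map $\Phi$ into an abelian semigroup such that
\[
	\Phi(P \cup Q) + \Phi(P \cap Q) = \Phi P + \Phi Q
\]
whenever $P$, $Q$ and $P \cup Q$ belong to the set.
Following the model of Hadwiger's theorem \cite{Hadwiger}, many constructions of convex geometry have been singled out as the only valuations with a given symmetry.
For projection bodies the relevant symmetry is $\SL(n)$-contravariance, that is,
\[
	\Phi(\phi P) = \phi^{-t} \Phi P \quad \text{for all } \phi \in \SL(n) .
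\]
The first such characterizations of the projection body operator are due to Ludwig \cite{Ludwig2002, Ludwig2005}.
Haberl \cite{Haberl} freed them from homogeneity assumptions, and Schuster and Wannerer \cite{SchusterWannerer} treated bodies which need not contain the origin.

Now fix $p > 1$.
On the set $\cK^n_o$ of compact convex sets containing the origin, $L_p$-Minkowski addition is defined in terms of support functions by
\[
	h(K +_p L, \cdot)^p = h(K, \cdot)^p + h(L, \cdot)^p .
\]
Valuations with values in $(\cK^n_o, +_p)$ are called $L_p$-Minkowski valuations.
The basic contravariant examples are Ludwig's asymmetric versions \cite{Ludwig2005} of the $L_p$-projection bodies of Lutwak, Yang and Zhang \cite{LYZ}.
For $P \in \cP^n_o$ they are given by
\[
	h(\Pi_p^\pm P, x)^p = \sum_{\substack{v \in \cN(P) \\ h(P,v) > 0}} \vol_{n-1}(F(P,v)) \, h(P,v)^{1-p} \ip{v}{x}_\pm^p ,
\]
where $v$ runs through outer unit normals of facets $F(P,v)$, and $s_\pm = \max\{\pm s, 0\}$.
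Ludwig \cite{Ludwig2005} classified the homogeneous contravariant $L_p$-Minkowski valuations on $\cP^n_o$.
The following two complete classifications are the main results of Parapatits \cite{Parapatits}.
The operators in the second one are recalled in Section \ref{se: contra}.

\begin{theorem*}[Parapatits]
	Let $n \geq 3$ and $p > 1$.
	The $\SL(n)$-contravariant $L_p$-Minkowski valuations $\Phi \colon \cP^n_o \to \cK^n_o$ are precisely the maps
	\[
		\Phi P = c_1 \Pi_p^+ P +_p c_2 \Pi_p^- P
	\]
	with constants $c_1, c_2 \geq 0$.
\end{theorem*}

\begin{theorem*}[Parapatits]
	Let $n \geq 3$ and $p > 1$.
	The $\SL(n)$-contravariant $L_p$-Minkowski valuations $\Phi \colon \cP^n \to \cK^n_o$ are precisely the maps
	\[
		\Phi P = c_1 \Pi_p^{+>} P +_p c_2 \Pi_p^{->} P +_p c_3 \Pi_p^{+<} P +_p c_4 \Pi_p^{-<} P
	\]
	with constants $c_1, c_2, c_3, c_4 \geq 0$.
\end{theorem*}

The proof in \cite{Parapatits} passes to simplices by means of Volland's inclusion-exclusion theorem \cite{Volland} and triangulations.
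Lower dimensional polytopes are handled case by case.
A dissection of the standard simplex then yields a functional equation, which is solved on the coordinate axes through Cauchy's equation, and elsewhere by induction on the number of nonzero coordinates.
The later classifications of function valued valuations by Li \cite{Li} and by Tang, Li and Leng \cite{TangLiLeng} are more general and follow the same scheme.

In this article we prove both theorems without any of these steps.
Let $H$ be a hyperplane missing the origin.
The elements of $\SL(n)$ which preserve $H$ induce all translations of $H$, as well as a copy of $\SL(n-1)$.
Thus, on polytopes $F \subseteq H$ and on pyramids over them with apex $o$, we are dealing with a translation invariant problem, and the uniqueness of volume is available.
A single diagonal map then shows that the image of $F$, or of its pyramid, is a segment orthogonal to $H$.
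This one fact does all the work.
A lower dimensional $F$ lies in two such hyperplanes, so its image is $\{o\}$.
Consequently the $p$-th powers of the lengths of the two parts of the segment are multiples of the volume of $F$.
General polytopes are reached by removing their defining inequalities one at a time.
No result on valuations is quoted.
The argument does exploit that the values of $\Phi$ are convex bodies, and we do not reprove the versions for signed functions in \cite{Parapatits, Li, TangLiLeng}.

Several ingredients have precedents.
Lemma \ref{volume} is classical (see \cite{Hadwiger}), and applying a characterization of volume inside a subspace is a familiar device for translation invariant valuations (see \cite{McMullen, Klain}).
Maps fixing a lower dimensional polytope are used to constrain its image in \cite{Ludwig2005, SchusterWannerer, Parapatits}, whereas our shears move the polytope.
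For $p = \infty$, Li and Leng \cite{LiLeng} deduce from the functional equation that the image of the standard simplex is a segment.
Lemmas \ref{determined Pno} and \ref{determined Pn} replace the reduction lemmas in \cite[Section 3]{Parapatits}.
The description of the operators by cone volumes appears in \cite{LiLeng, Li}, and the simplex in Example \ref{values} is taken from \cite{Parapatits}.

\section{Preliminaries}

Background on convex bodies can be found in \cite{Schneider}.
Polytopes are convex and nonempty, and $p > 1$ throughout.
We write $e_1, \ldots, e_n$ for the standard basis and $\vol_k$ for $k$-dimensional volume, where $\vol_0$ of a point is $1$.
A compact convex set $K$ is determined by its support function $h(K,x) = \max_{y \in K} \ip{x}{y}$, which is nonnegative if $o \in K$.

For $u \in \R^n \setminus \{o\}$ put
\[
	H_u = \{ y : \ip{u}{y} = 1 \} , \quad
	H_u^- = \{ y : \ip{u}{y} \leq 1 \} , \quad
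	H_u^+ = \{ y : \ip{u}{y} \geq 1 \} .
\]
Every hyperplane missing the origin equals $H_u$ for exactly one $u$.
For $\phi \in \SL(n)$ we have $\phi H_u = H_{\phi^{-t} u}$, and likewise for the halfspaces.
In particular, for $n \geq 2$ the group $\SL(n)$ is transitive on these hyperplanes.

Let $\cF^n$ be the set of polytopes which lie in some $H_u$.
We abbreviate $P_o = \conv(\{o\} \cup P)$.
For a polytope $F \subseteq H_u$ define
\[
	V(F) = n \vol_n(F_o) = \|u\|^{-1} \vol_{n-1}(F) ,
\]
and set $V(\emptyset) = 0$.
The first expression shows that $V$ is $\SL(n)$-invariant.

\section{Valuations}

A map $\Phi$ into $\cK^n_o$ is an $L_p$-Minkowski valuation if and only if $P \mapsto h(\Phi P, x)^p$ is a real valued valuation for each $x$.
For real valued valuations we set $\mu(\emptyset) = 0$.
Then, for every linear functional $\ell$,
\begin{equation}\label{cut}
	\mu(P) + \mu(P \cap \{\ell = s\}) = \mu(P \cap \{\ell \leq s\}) + \mu(P \cap \{\ell \geq s\}) .
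\end{equation}
Here $s \in \R$ is arbitrary if $\mu$ is defined on $\cP^n$, and $s = 0$ if it is defined on $\cP^n_o$.
A valuation on the polytopes of a $k$-dimensional affine space is called simple if it vanishes on those of dimension less than $k$.

\begin{lemma}\label{volume}
	Every simple, translation invariant valuation $\mu \colon \cP^k \to [0,\infty)$ is a nonnegative multiple of $\vol_k$.
\end{lemma}
\begin{proof}
	The case $k = 0$ is trivial, so let $k \geq 1$.
	By \eqref{cut}, $\mu$ is additive under cuts by hyperplanes.
	As $\mu \geq 0$, intersecting with a halfspace cannot increase $\mu$, so $\mu$ is monotone.
	Cutting along the grid $\frac 1 N \Z^k$ gives $\mu(P) = \sum_W \mu(P \cap W)$, where $W$ runs through the closed cubes of the grid.
	For $P = [0,1]^k$ this shows that $\mu(W) = c N^{-k}$, where $c = \mu([0,1]^k)$.
	Hence, for every $P$,
	\[
		c N^{-k} \, \#\{ W : W \subseteq P \} \leq \mu(P) \leq c N^{-k} \, \#\{ W : W \cap P \neq \emptyset \} .
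	\]
	Both bounds tend to $c \vol_k(P)$ as $N \to \infty$.
\end{proof}

\begin{lemma}\label{determined Pno}
	If a valuation $\mu \colon \cP^n_o \to \R$ vanishes on $\{o\}$ and on $F_o$ for all $F \in \cF^n$, then $\mu = 0$.
\end{lemma}
\begin{proof}
	Each $P \in \cP^n_o$ can be written as
	\[
		P = C \cap H_{u_1}^- \cap \ldots \cap H_{u_m}^- ,
	\]
	where $m \geq 1$ and $C$ is a cone defined by finitely many homogeneous linear inequalities.
	We use induction on $m$.
	If $m = 1$, then $\ip{u_1}{\cdot}$ is positive on $C \setminus \{o\}$, since $P$ contains no ray.
	So $P$ is $\{o\}$ or $(P \cap H_{u_1})_o$.
	If $m \geq 2$, apply \eqref{cut} with $\ell = \ip{u_1 - u_2}{\cdot}$ and $s = 0$.
	In each of the three pieces the new condition can be absorbed into $C$, and it makes one of $H_{u_1}^-$, $H_{u_2}^-$ redundant.
	Thus $\mu$ vanishes on the pieces, and hence on $P$.
\end{proof}

\begin{lemma}\label{determined Pn}
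	If a valuation $\mu \colon \cP^n \to \R$ vanishes on $\cP^n_o$ and on $\cF^n$, then $\mu = 0$.
\end{lemma}
\begin{proof}
	Describe $P \in \cP^n$ by finitely many linear inequalities.
	Those which hold at $o$ hold on $P_o$, and the others define halfspaces $H_u^+$.
	So $P$ has the form
	\[
		Q \cap H_{u_1}^+ \cap \ldots \cap H_{u_m}^+ \quad \text{with } Q \in \cP^n_o ,
	\]
	namely with $Q = P_o$.
	We show by induction on $m$ that $\mu$ vanishes on all sets of this form.
	For $m = 0$ this is assumed.
	For $m \geq 1$ let $R = Q \cap H_{u_1}^+ \cap \ldots \cap H_{u_{m-1}}^+$.
	By \eqref{cut},
	\[
		\mu(R \cap H_{u_m}^+) = \mu(R) - \mu(R \cap H_{u_m}^-) + \mu(R \cap H_{u_m}) .
	\]
	The first two terms on the right vanish by induction, because $Q$ and $Q \cap H_{u_m}^-$ belong to $\cP^n_o$.
	The last one vanishes because $R \cap H_{u_m}$ is empty or in $\cF^n$.
\end{proof}

\section{$\SL(n)$-Contravariance}\label{se: contra}

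In terms of support functions, $\Phi$ is $\SL(n)$-contravariant if and only if
\begin{equation}\label{contra}
	h(\Phi(\phi P), \phi x) = h(\Phi P, x)
\end{equation}
for all $P$, all $x \in \R^n$ and all $\phi \in \SL(n)$.

For $P \in \cP^n$ let $F(P,v) = \{ y \in P : \ip{v}{y} = h(P,v) \}$, and let $\cN(P)$ consist of the unit vectors $v$ with $\dim F(P,v) = n-1$.
In particular, a polytope of dimension $n-1$ has two facet normals.
The operators $\Pi_p^{\pm >}, \Pi_p^{\pm <} \colon \cP^n \to \cK^n_o$ of \cite{Parapatits} are defined by
\[
	h(\Pi_p^{\pm >} P, x)^p = \sum_{\substack{v \in \cN(P) \\ h(P,v) > 0}} \vol_{n-1}(F(P,v)) \, |h(P,v)|^{1-p} \ip{v}{x}_\pm^p
\]
and by the same formula with $h(P,v) < 0$ for $\Pi_p^{\pm <}$.
Their values are $L_p$-Minkowski sums of multiples of the segments $[o, \pm v]$, so they do lie in $\cK^n_o$.
The restriction of $\Pi_p^{\pm >}$ to $\cP^n_o$ is $\Pi_p^\pm$.

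It is convenient to label the facet $F(P,v)$ by $u = v / h(P,v)$, so that it equals $P \cap H_u$.
Since $V(P \cap H_u) = |h(P,v)| \vol_{n-1}(F(P,v))$, the definitions become
\begin{align*}
	A_\pm(P,x) &:= h(\Pi_p^{\pm >} P, x)^p = \sum_{u \,:\, P \subseteq H_u^-} V(P \cap H_u) \ip{u}{x}_\pm^p , \\
	B_\pm(P,x) &:= h(\Pi_p^{\mp <} P, x)^p = \sum_{u \,:\, P \subseteq H_u^+} V(P \cap H_u) \ip{u}{x}_\pm^p .
\end{align*}
Only finitely many terms are nonzero.
The sign changes in the second line because there $u$ is a negative multiple of $v$.

\begin{lemma}\label{operators}
	The four operators $\Pi_p^{\pm >}$ and $\Pi_p^{\pm <}$ are $\SL(n)$-contravariant $L_p$-Minkowski valuations.
\end{lemma}
\begin{proof}
	Replacing $(P,u,x)$ by $(\phi P, \phi^{-t} u, \phi x)$ changes no term of the sums, which gives \eqref{contra}.
	Now fix $u$ and let $G$ be $H_u^-$ or $H_u^+$.
	Put $\nu(P) = V(P \cap H_u)$ if $P \subseteq G$, and $\nu(P) = 0$ otherwise.
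	It suffices to show that $\nu$ is a valuation.

	Let $P \cup Q$ be convex.
	If $P, Q \subseteq G$, the required identity is the additivity of volume.
	So assume that there is $z \in Q \setminus G$.
	Then $\nu(Q) = \nu(P \cup Q) = 0$, and we need $\nu(P \cap Q) = \nu(P)$.
	For each $y \in P$ the segment $[y,z]$ meets $P \cap Q$, as it is connected.
	If some $y \in P$ lies outside $G$, so does this segment, and $\nu(P \cap Q) = 0 = \nu(P)$.
	If $P \subseteq G$, then each $y \in P \cap H_u$ is the only point of $[y,z]$ in $G$, and hence lies in $Q$.
	So $P \cap Q \cap H_u = P \cap H_u$, and again $\nu(P \cap Q) = \nu(P)$.
\end{proof}

\begin{example}\label{values}
	Let $n \geq 3$.
	Clearly $A_\pm$ vanishes on $\{o\}$ and $B_\pm$ vanishes on $\cP^n_o$.
	If $F \subseteq H_u$, then $F$ is the only possible facet of $F$ or $F_o$ whose affine hull misses the origin.
	Therefore
	\begin{equation}\label{values F}
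		A_\pm(F_o, x) = A_\pm(F,x) = B_\pm(F,x) = V(F) \ip{u}{x}_\pm^p .
	\end{equation}
	For the simplex $S = e_1 + \conv\{o, e_1, \ldots, e_n\}$, only $u = \frac 1 2 (e_1 + \ldots + e_n)$ contributes to $A_\pm$, and only $u = e_1$ contributes to $B_\pm$.
	Hence, for $x = \pm(e_1 - e_2)$,
	\begin{equation}\label{values S}
		A_+(S,x) = A_-(S,x) = B_\mp(S,x) = 0 \quad \text{and} \quad B_\pm(S,x) > 0 .
	\end{equation}
\end{example}

\section{Main Results on $\cP^n_o$}

The assumptions $n \geq 3$ and $p > 1$ enter through the following lemma, which will be applied with $m = n-1$.

\begin{lemma}\label{vanishing}
	Let $m \geq 2$ and let $Z \colon \cP^m \times \R^m \to [0,\infty)$ be a translation invariant valuation in its first argument.
	If
	\[
		Z(P, 2x) = 2^p Z(P,x) \quad \text{and} \quad Z(\phi P, \phi x) = Z(P,x)
	\]
	for all $P$, $x$ and $\phi \in \SL(m)$, then $Z = 0$.
\end{lemma}
\begin{proof}
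	Suppose that $Z(P,x) > 0$, where $k = \dim P$ is as small as possible.
	Then $x \neq o$.
	After a translation, $P$ lies in a $k$-dimensional linear subspace $E$.
	On the polytopes of $E$ the valuation $Z(\cdot, x)$ is simple, so it is a multiple of $\vol_k$ by Lemma \ref{volume}.

	Whether or not $x \in E$, some basis of $\R^m$ contains both $x$ and a basis of $E$.
	Let $\phi \in \SL(m)$ double $x$, halve one other basis vector and fix the rest.
	Then $\phi E = E$ and $\vol_k(\phi P) \geq \frac 1 2 \vol_k(P)$.
	It follows that
	\[
		Z(P,x) = Z(\phi P, 2x) = 2^p Z(\phi P, x) \geq 2^{p-1} Z(P,x) ,
	\]
	which contradicts $p > 1$.
\end{proof}

\begin{lemma}\label{hyperplane}
	Let $n \geq 3$.
	Suppose that $\Psi \colon \cF^n \to \cK^n_o$ is $\SL(n)$-contravariant and is an $L_p$-Minkowski valuation on the polytopes of each $H_u$.
	Then there are $a_+, a_- \geq 0$ such that
	\begin{equation}\label{formula}
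		h(\Psi F, x)^p = V(F) \left( a_+ \ip{u}{x}_+^p + a_- \ip{u}{x}_-^p \right)
	\end{equation}
	for all $u \neq o$, all polytopes $F \subseteq H_u$ and all $x \in \R^n$.
\end{lemma}
\begin{proof}
	\textbf{1. Segments:}
	Identify $e_n^\perp$ with $\R^{n-1}$ and define
	\[
		Z(P,x) = h(\Psi(P + e_n), x)^p , \quad P \in \cP^{n-1} , \ x \in \R^{n-1} .
	\]
	For $\phi \in \SL(n-1)$ and $z \in \R^{n-1}$, the matrix
	\begin{equation}\label{matrix}
		\begin{pmatrix} \phi & z \\ 0 & 1 \end{pmatrix} \in \SL(n)
	\end{equation}
	maps $P + e_n$ to $\phi P + z + e_n$ and $x$ to $\phi x$.
	So \eqref{contra} gives $Z(\phi P + z, \phi x) = Z(P,x)$, and Lemma \ref{vanishing} gives $Z = 0$.
	Thus, for $F \subseteq H_{e_n}$, the support function of $\Psi F$ vanishes on $e_n^\perp$, which means that $\Psi F \subseteq \lin\{e_n\}$.
	By contravariance,
	\begin{equation}\label{segment}
		\Psi F \subseteq \lin\{u\} \quad \text{whenever } F \subseteq H_u .
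	\end{equation}

	\textbf{2. Simplicity:}
	Let $F \subseteq H_u$ with $\dim F \leq n-2$.
	Choose $w \neq o$ orthogonal to $\lin F$.
	Then $w$ is not a multiple of $u$, and $F \subseteq H_{u+w}$.
	Applying \eqref{segment} to $u$ and to $u + w$ gives $\Psi F = \{o\}$.

	\textbf{3. Volume:}
	Let $F \subseteq H_{e_n}$, and let $\sigma$ be the matrix \eqref{matrix} with $\phi$ the identity.
	Since $\sigma^{-t} e_n = e_n$, we obtain from \eqref{segment} that $\Psi(F + z) = \sigma^{-t} \Psi F = \Psi F$.
	So the two valuations $F \mapsto h(\Psi F, \pm e_n)^p$ on $H_{e_n}$ are nonnegative, simple and translation invariant.
	By Lemma \ref{volume} there are $a_\pm \geq 0$ with
	\[
		h(\Psi F, \pm e_n)^p = a_\pm \vol_{n-1}(F) = a_\pm V(F) .
	\]
	As $\Psi F$ is a segment in $\lin\{e_n\}$ containing $o$, this is \eqref{formula} for $u = e_n$.
	Neither side of \eqref{formula} changes when $(F,u,x)$ is replaced by $(\psi F, \psi^{-t} u, \psi x)$ with $\psi \in \SL(n)$.
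	Hence it holds for all $u$.
\end{proof}

\begin{theorem}\label{main Pno}
	Let $n \geq 3$.
	For every $\SL(n)$-contravariant $L_p$-Minkowski valuation $\Phi \colon \cP^n_o \to \cK^n_o$ there are $a_+, a_- \geq 0$ such that
	\[
		h(\Phi P, x)^p = a_+ A_+(P,x) + a_- A_-(P,x)
	\]
	for all $P \in \cP^n_o$ and $x \in \R^n$.
\end{theorem}
\begin{proof}
	A ray from the origin meets $H_u$ at most once.
	Hence $F \mapsto F_o$ preserves convex unions of polytopes in $H_u$ and the corresponding intersections.
	It also commutes with $\SL(n)$.
	So Lemma \ref{hyperplane} applies to $\Psi F = \Phi(F_o)$ and provides $a_\pm \geq 0$.
	By \eqref{values F}, the asserted identity holds for $P = F_o$ with $F \in \cF^n$.
	It holds for $P = \{o\}$ as well, since $\Phi\{o\}$ is bounded and $\SL(n)$-invariant, and therefore equals $\{o\}$.
	For fixed $x$, the difference of the two sides is a valuation by Lemma \ref{operators}.
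	It vanishes by Lemma \ref{determined Pno}.
\end{proof}

With $c_1 = a_+^{1/p}$ and $c_2 = a_-^{1/p}$, this is the representation in the first theorem of the introduction.
Conversely, every map of that form is an $\SL(n)$-contravariant $L_p$-Minkowski valuation by Lemma \ref{operators}.

\section{Main Results on $\cP^n$}

\begin{theorem}\label{main Pn}
	Let $n \geq 3$.
	For every $\SL(n)$-contravariant $L_p$-Minkowski valuation $\Phi \colon \cP^n \to \cK^n_o$ there are $a_+, a_-, b_+, b_- \geq 0$ such that
	\[
		h(\Phi P, x)^p = a_+ A_+(P,x) + a_- A_-(P,x) + b_+ B_+(P,x) + b_- B_-(P,x)
	\]
	for all $P \in \cP^n$ and $x \in \R^n$.
\end{theorem}
\begin{proof}
	Let $a_\pm \geq 0$ be the constants which Theorem \ref{main Pno} provides for the restriction of $\Phi$ to $\cP^n_o$.
	Let $d_\pm$ be those which Lemma \ref{hyperplane} provides for its restriction to $\cF^n$, and put $b_\pm = d_\pm - a_\pm$.
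	The asserted identity holds on $\cP^n_o$, where $B_\pm$ vanishes, and on $\cF^n$, by \eqref{values F}.
	By Lemmas \ref{operators} and \ref{determined Pn} it holds on $\cP^n$.
	Finally, take $P = S$ and $x = \pm(e_1 - e_2)$.
	Then \eqref{values S} gives $b_\pm B_\pm(S,x) = h(\Phi S, x)^p \geq 0$ with $B_\pm(S,x) > 0$, so $b_\pm \geq 0$.
\end{proof}

With $c_1 = a_+^{1/p}$, $c_2 = a_-^{1/p}$, $c_3 = b_-^{1/p}$ and $c_4 = b_+^{1/p}$, this is the representation in the second theorem of the introduction.
The converse is again Lemma \ref{operators}.

\end{document}
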